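\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Geodesics and geodesic nets on convex surfaces]
{Sharp bounds for geodesics and geodesic nets on convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On spheres of curvature at least one we determine, for every $N$, the optimal
length bound for geodesics with at most $N$ self-intersections. We also prove a
sharp B\'ezout inequality for closed geodesics and the sharp first eigenvalue
bound for stationary geodesic nets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
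Let $g$ be a smooth metric on $S^2$ whose Gauss curvature satisfies $K\ge 1$.
All geodesics are parametrized by arc length. For a geodesic
$\gamma:[0,L]\to S^2$ the number of self-intersections is
\begin{align*}
N(\gamma):=\#\{(s,t):\ 0\le s<t\le L,\ \gamma(s)=\gamma(t)\}.
\end{align*}
We ask how long $\gamma$ can be when $N(\gamma)$ is bounded.

By Toponogov \cite{Top}, a simple closed geodesic has length at most $2\pi$.
Liberman showed that the length of simple geodesic arcs is bounded as well, and
Vaigant and Matukevich \cite{VM} obtained the optimal value $3\pi$. Cutting an
arc into pieces then gives the linear bound $L\le 3\pi(N(\gamma)+1)$. To our
knowledge the optimal bound has not been found for any positive number of
self-intersections. We find it for all of them.

\begin{theorem}
\label{thm:arcs}
Suppose $K\ge1$ and let $N\ge 0$ be an integer. A geodesic with at most $N$
self-intersections has length
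\begin{align*}
L\le \pi\big(1+\big\lceil 2\sqrt{N+1}\,\big\rceil\big).
\end{align*}
For no value of $N$ can the right hand side be replaced by a smaller number.
\end{theorem}

It goes back to Hadamard \cite{Had} that two closed geodesics on $(S^2,g)$ must
meet; Frankel \cite{Fra} extended this to higher dimensions. We show that they
meet at least as often, per unit length of each, as two great circles do.
Intersections of closed geodesics are counted as pairs of parameters modulo the
periods, and self-intersections as unordered pairs of distinct parameters.

\begin{theorem}
\label{thm:closed}
Suppose $K\ge 1$.
\begin{enumerate}
\item Two closed geodesics of lengths $L_1$ and $L_2$ have at least
$L_1L_2/(2\pi^2)$ intersections.
\item A prime closed geodesic with $N\ge1$ self-intersections has length at most
$2\pi\lceil\sqrt N\,\rceil$.
\item If finitely many geometrically distinct prime closed geodesics have total
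length $L$, and $N$ intersections and self-intersections altogether, then
$L(L-2\pi)\le 4\pi^2N$.
\end{enumerate}
Any collection of distinct great circles on the unit sphere gives equality in
{\rm(1)} and {\rm(3)}. Equality occurs in {\rm(2)} for every perfect square $N$.
\end{theorem}

Toponogov's theorem also says that the first eigenvalue $4\pi^2/L^2$ of a simple
closed geodesic is at least $1$, and in this form it makes sense for curves with
junctions. A \emph{stationary geodesic net} is a finite graph $\Gamma$ embedded
in $S^2$, without isolated vertices, whose edges $e$ are geodesic segments with
weights $w_e>0$, such that at each vertex
\begin{align}
\label{eq:balance}
\sum_\tau w_\tau\,\tau=0 .
\end{align}
Here $\tau$ runs through the outgoing unit tangents and $w_\tau$ is the weight
of the corresponding edge. We set
\begin{align*}
\lambda_1(\Gamma):=\inf\frac{\sum_e w_e\int_e (u')^2}{\sum_e w_e\int_e u^2},
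\end{align*}
where $u\not\equiv0$ is continuous on $\Gamma$, of class $H^1$ on each edge, and
satisfies $\sum_e w_e\int_e u=0$.

For a smooth closed embedded minimal hypersurface in a simply connected closed
$(n+1)$-manifold with ${\rm Ric}\ge n$, Choi and Wang \cite{CW} derived
$\lambda_1\ge n/2$ from Reilly's formula. Yau \cite[Problem 100]{Yau}
conjectured that $\lambda_1=n$ in the unit sphere. For nets in the unit
two-sphere, the equality $\lambda_1=1$ is a known spectral form of Minkowski's
quadratic inequality for mixed volumes (see \cite{SvH}). We prove the sharp
bound under a curvature inequality alone.

\begin{theorem}
\label{thm:nets}
Suppose $K\ge1$. Then $\lambda_1(\Gamma)\ge1$ for every stationary geodesic net
$\Gamma$. On the unit sphere equality holds for every such net.
\end{theorem}

The proof uses that the edges are one dimensional, and it does not settle Yau's
conjecture for $n\ge2$.

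All three theorems come from Frankel's second variation argument, applied to the
distance minus a barrier. Two-point functions of this kind were used for
eigenvalue and gradient estimates in \cite{AC,AX}, and the substitution
$\arcsin u$ is familiar from \cite{ZY}. Here the two points are confined to
curves, and we move them at different speeds, chosen so that nothing is lost on
the unit sphere. The resulting estimate is proved in section
\ref{sec:estimate}. Theorems \ref{thm:arcs} and \ref{thm:closed} follow in
section \ref{sec:intersection}, and Theorem \ref{thm:nets} in section
\ref{sec:eigenvalue}.

\section{The two-point estimate}
\label{sec:estimate}

\begin{lemma}
\label{lem:variation}
Let $c:[0,d]\to S^2$ be a geodesic, $d>0$, with parallel unit normal $\nu$. Let
$\xi_0\in T_{c(0)}S^2$ and $\xi_1\in T_{c(d)}S^2$, and let $\phi$ be a smooth
function on $[0,d]$ with $\phi(0)=\langle\xi_0,\nu\rangle$ and
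$\phi(d)=\langle\xi_1,\nu\rangle$. Then, as $\eps\to0$,
\begin{align*}
\dist(\exp\eps\xi_0,\exp\eps\xi_1)\le d
&+\eps\big(\langle\xi_1,c'(d)\rangle-\langle\xi_0,c'(0)\rangle\big)\\
&+\frac{\eps^2}{2}\int_0^d\big((\phi')^2-K\phi^2\big)+o(\eps^2).
\end{align*}
\end{lemma}
\begin{proof}
Choose $\psi$ such that $V=\phi\nu+\psi c'$ has end values $\xi_0$ and $\xi_1$.
The distance is at most the length of $r\mapsto\exp_{c(r)}\eps V(r)$. The first
and second variation formulas for length give the stated expansion. There is no
boundary term of second order, because the end points move on geodesics.
\end{proof}

\begin{lemma}
\label{lem:arcsin}
If $v''=-v$ and $|v|<1$ on an interval, then $f=\arcsin v$ satisfies
\begin{align*}
1-(f')^2=\frac{1-v^2-(v')^2}{1-v^2},\qquad f''=-\big(1-(f')^2\big)\tan f .
\end{align*}
\end{lemma}
\begin{proof}
Differentiating $\sin f=v$ gives $f'\cos f=v'$, and differentiating again gives
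$f''\cos f-(f')^2\sin f=-\sin f$.
\end{proof}

We shall also use the identity
\begin{align}
\label{eq:trig}
\sin a\cos a-\sin b\cos b=\int_a^b(\sin^2\theta-\cos^2\theta)\,d\theta .
\end{align}
For $(s_0,t_0)\in\R^2$ we write
\begin{align*}
Q(s_0,t_0):=\{(s,t):\ |s-s_0|+|t-t_0|\le\pi\}.
\end{align*}
This is a square of area $2\pi^2$.

\begin{lemma}
\label{lem:square}
Suppose $K\ge1$ and let $\gamma,\eta:\R\to S^2$ be geodesics, not necessarily
distinct. Then every square $Q(s_0,t_0)$ contains a point $(s,t)$ with
$\gamma(s)=\eta(t)$.
\end{lemma}
\begin{proof}
After shifting the parameters it suffices to treat $Q=Q(0,0)$. Assume the claim
fails. By compactness there is $R>\pi$ such that $\gamma(s)\ne\eta(t)$ whenever
$|s|+|t|\le R$. We multiply $g$ by $(\pi/R)^2$ and parametrize by arc length
again. Then
\begin{align*}
K>1,\qquad D(s,t):=\dist(\gamma(s),\eta(t))>0\ \text{ on }Q,
\end{align*}
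and the diameter is less than $\pi$ by Bonnet's theorem.

For $\mu\in[0,1]$ we define
\begin{align*}
f_\mu(s):=\arcsin(\mu\cos s),\qquad
m(\mu):=\min_Q\big(D(s,t)-f_\mu(s)-f_\mu(t)\big).
\end{align*}
The function $m$ is continuous, $m(0)>0$, and $m(1)\le D(0,0)-\pi<0$. We fix
$\mu\in(0,1)$ with $m(\mu)=0$, write $f=f_\mu$, and let $(s_1,t_1)$ be a point
where the minimum is attained. On $\partial Q$ we have $\cos t=-\cos s$ and so
$f(s)+f(t)=0<D(s,t)$. Hence $(s_1,t_1)$ is an interior point. Put
\begin{align*}
a:=-f(s_1),\qquad b:=f(t_1),\qquad d:=D(s_1,t_1)=b-a>0 .
\end{align*}
Let $c:[0,d]\to S^2$ be a minimizing geodesic from $\gamma(s_1)$ to $\eta(t_1)$,
with parallel unit normal $\nu$. Moving one end point at a time, in both
directions, we see from the first order term in Lemma \ref{lem:variation} that
\begin{align}
\label{eq:first}
f'(s_1)=-\langle\gamma'(s_1),c'(0)\rangle,\qquad
f'(t_1)=\langle\eta'(t_1),c'(d)\rangle .
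\end{align}
Since $\mu<1$, Lemma \ref{lem:arcsin} gives
\begin{align*}
\langle\gamma'(s_1),\nu\rangle^2=1-f'(s_1)^2>0,\qquad
\langle\eta'(t_1),\nu\rangle^2=1-f'(t_1)^2>0 .
\end{align*}
We may therefore define two speeds $p,q\in\R$ by
\begin{align*}
p\,\langle\gamma'(s_1),\nu\rangle=\cos a,\qquad
q\,\langle\eta'(t_1),\nu\rangle=\cos b .
\end{align*}
By Lemma \ref{lem:arcsin} again,
\begin{align*}
p^2f''(s_1)+q^2f''(t_1)=\sin a\cos a-\sin b\cos b .
\end{align*}

For small $\eps$ we have
$D(s_1+\eps p,t_1+\eps q)\ge f(s_1+\eps p)+f(t_1+\eps q)$. We bound the left
hand side by Lemma \ref{lem:variation}, with $\xi_0=p\gamma'(s_1)$,
$\xi_1=q\eta'(t_1)$ and $\phi(r)=\cos(a+r)$. The terms of order zero agree, and
so do those of order one, by \eqref{eq:first}. The terms of order two and
\eqref{eq:trig} give
\begin{align*}
\int_a^b\big(\sin^2\theta-K(c(\theta-a))\cos^2\theta\big)\,d\theta
\ge\int_a^b(\sin^2\theta-\cos^2\theta)\,d\theta .
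\end{align*}
This is impossible, since $K>1$ and $a<b$.
\end{proof}

\section{Intersection results}
\label{sec:intersection}
We first describe the examples. Fix $\alpha\in(0,1)$ and a smooth nonincreasing
function $\chi$ on $\R$ with $\chi(0)=1-\alpha^2$ and $\chi(z)=0$ for
$z\ge\alpha^2/2$. Let $h$ solve
\begin{align*}
h''=-h+h\,\chi'(h^2),\qquad h(0)=\alpha,\quad h'(0)=0 .
\end{align*}
Then $h$ is even and $(h')^2=\alpha^2-h^2+\chi(h^2)$. As $h''\le -h$ while
$h>0$, there is a first positive zero $r_0$. We have $h'(r_0)=-1$, and $h$ is
odd about $r_0$ because the equation is odd in $h$. Thus
\begin{align*}
g_\alpha:=dr^2+\alpha^{-2}h(r)^2d\omega^2,\qquad
|r|\le r_0,\quad \omega\in\R/2\pi\alpha\Z,
\end{align*}
is a smooth metric on $S^2$ with $K=-h''/h\ge1$. For $|r|\le\pi/4$ it equals
$dr^2+\cos^2r\,d\omega^2$, which is locally the unit sphere in terms of latitude
and longitude.

A great circle of inclination $\pi/6$ therefore gives a geodesic
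$\gamma_\alpha(s)=(r(s),\omega(s))$ of $g_\alpha$ with
$\sin r(s)=\frac12\cos s$. The function $\omega:\R\to\R$ does not depend on
$\alpha$, is odd and strictly increasing, and satisfies
$\omega(s+\pi)=\omega(s)+\pi$. For $s<t$ we have
$\gamma_\alpha(s)=\gamma_\alpha(t)$ if and only if $\cos s=\cos t$ and
$\omega(t)-\omega(s)=2\pi\alpha l$ for an integer $l\ge1$. This happens exactly
when, for some $j\in\Z$, either
\begin{align}
\label{eq:closing}
t=s+2\pi j\quad\text{and}\quad j=\alpha l,
\end{align}
or
\begin{align}
\label{eq:crossing}
\omega(s)=\pi(j-\alpha l)\quad\text{and}\quad\omega(t)=\pi(j+\alpha l).
\end{align}
The second alternative is the case $s+t=2\pi j$.

Theorem \ref{thm:arcs} is a consequence of the following statement.

\begin{theorem}
\label{thm:count}
Let $m\ge2$ be an integer. If $K\ge1$, every geodesic $\gamma$ of length
$L>m\pi$ satisfies $N(\gamma)\ge\lfloor(m-1)^2/4\rfloor$. For every $L<m\pi$
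there are a metric with $K\ge1$ and a geodesic $\gamma$ of length at least $L$
with $N(\gamma)\le\lfloor(m-2)^2/4\rfloor$.
\end{theorem}
\begin{proof}
Let $\rho=L/m>\pi$ and consider the squares
\begin{align*}
Q(i\rho,j\rho),\qquad 1\le i<j\le m-1,\quad j-i\text{ odd}.
\end{align*}
There are $\lfloor(m-1)^2/4\rfloor$ of them. On each one we have
$s\ge\rho-\pi>0$, $t\le(m-1)\rho+\pi<L$, and $t-s\ge\rho-\pi>0$. For two
different pairs of indices, $|i-i'|+|j-j'|$ is even and positive. The centers
thus have $\ell^1$-distance at least $2\rho>2\pi$, and the squares are disjoint.
Lemma \ref{lem:square} with $\eta=\gamma$ gives a self-intersection in each of
them.

For the second claim take $\eps\in(0,\pi/2)$ with $m\pi-2\eps\ge L$, and
restrict $\gamma_\alpha$ to $[\eps,m\pi-\eps]$. We choose $\alpha\in(\frac12,1)$
irrational and such that $(1-\alpha)m<\delta:=\omega(\eps)/\pi$. Then
\eqref{eq:closing} does not occur. A solution of \eqref{eq:crossing} in our
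interval satisfies
\begin{align*}
\delta\le j-\alpha l<j+\alpha l\le m-\delta .
\end{align*}
This gives $l\le m$ and then $0<j-l<j+l<m$. Hence the number of
self-intersections is at most the number of pairs of distinct integers of equal
parity in $\{1,\dots,m-1\}$, which is $\lfloor(m-2)^2/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
For $m=1+\lceil2\sqrt{N+1}\,\rceil$ we have
\begin{align*}
\lfloor(m-2)^2/4\rfloor\le N<\lfloor(m-1)^2/4\rfloor ,
\end{align*}
and both assertions follow from Theorem \ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemma \ref{lem:square}, the squares centered at the intersections cover the
torus $\R/L_1\Z\times\R/L_2\Z$. Each covers an area of at most $2\pi^2$, which
proves (1).

Now let $\gamma$ be a prime closed geodesic of length $L$ with $N$
self-intersections. Modulo translation by $(L,L)$, the set
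\begin{align*}
Z:=\{(s,t)\in\R^2:\ 0<t-s<L,\ \gamma(s)=\gamma(t)\}
\end{align*}
has $2N$ elements. Suppose $L>2\pi k$ for an integer $k\ge1$, and put
$\beta_i=(2i-1)L/(2k)$ for $1\le i\le k$. The $k$ strips
$|t-s-\beta_i|\le\pi$ are disjoint and lie in $\{0<t-s<L\}$. For every
$\sigma\in\R$ the square $Q(\sigma,\sigma+\beta_i)$ lies in the $i$-th strip and
so contains a point of $Z$. A given point $(s,t)$ can belong to this square only
if $|s+t-\beta_i-2\sigma|\le\pi$, that is, for $\sigma$ in an interval of length
$\pi$. Each strip therefore contains at least $L/\pi$ points of $Z$ modulo
$(L,L)$, and
\begin{align}
\label{eq:rows}
2N\ge kL/\pi .
\end{align}
In particular $L>2\pi k$ implies $N>k^2$, which proves (2).

Taking $k=\lceil L/2\pi\rceil-1$ in \eqref{eq:rows} gives
$4\pi^2N\ge L(L-2\pi)$ if $L>2\pi$, and this inequality is trivial otherwise.
For several geodesics of lengths $L_i$ we combine it with (1) and obtain
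\begin{align*}
4\pi^2N\ge\sum_iL_i(L_i-2\pi)+2\sum_{i<j}L_iL_j=L(L-2\pi),
\end{align*}
which is (3).

Two distinct great circles meet twice, so $k$ of them have $L=2\pi k$ and
$N=k(k-1)$. This gives equality in (1) and (3). For (2) take $\alpha=k/(k+1)$.
By \eqref{eq:closing}, $\gamma_\alpha$ is closed with prime length $L=2\pi k$.
The points of $Z$ modulo $(L,L)$ are given by \eqref{eq:crossing} with
$1\le l\le k$ and $j\in\Z/2k\Z$. Hence $N=k^2$.
\end{proof}

\section{The eigenvalue result}
\label{sec:eigenvalue}
We regard an interior point of an edge as a vertex with two opposite tangents of
equal weight. Then \eqref{eq:balance} holds at every point of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:nets}]
The net is connected. Otherwise let $c$ be a shortest geodesic between two
components. At $c(0)$ every tangent $\tau$ satisfies
$\langle\tau,c'\rangle\le0$. By \eqref{eq:balance} all these products vanish,
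and both $\nu$ and $-\nu$ occur as tangents. The same holds at the other end,
and Lemma \ref{lem:variation} with $\phi\equiv1$ contradicts the choice of $c$.

By the direct method, $\lambda_1=\lambda_1(\Gamma)$ is attained by a function
$u$, and it is positive because $\Gamma$ is connected. The minimizer satisfies
$u''=-\lambda_1u$ on the edges and
\begin{align}
\label{eq:kirchhoff}
\sum_\tau w_\tau\,\partial_\tau u=0
\end{align}
at every point. The edges leave each vertex in distinct directions, so $u$ is
Lipschitz with respect to the distance of $S^2$. In what follows, Lipschitz
constants refer to this distance.

Assume that $\lambda_1<1$. After multiplying $g$ by $\lambda_1$ and $u$ by a
constant, we have
\begin{align*}
u''=-u,\qquad \max|u|=1,\qquad K\ge K_0>1
\end{align*}
for a constant $K_0$. On each edge $e$ the quantity $E_e:=u^2+(u')^2$ is
constant. If $|u(z)|=1$, the derivatives $\partial_\tau u(z)$ all have one sign
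and so vanish by \eqref{eq:kirchhoff}. Thus
\begin{align}
\label{eq:top}
E_e=1\quad\text{for every edge $e$ containing a point where }|u|=1 .
\end{align}

For $\mu\ge0$ let $f_\mu:=\arcsin(\mu u)$, where we extend $\arcsin$ by the
constants $\pm\pi/2$ outside $[-1,1]$. The set of those $\mu$ for which $f_\mu$
is not $1$-Lipschitz is open and does not contain $0$. By \eqref{eq:top} and
Lemma \ref{lem:arcsin} it contains all $\mu$ slightly larger than $1$. Let
$\mu_*\in[0,1]$ be its infimum, so that $f_*:=f_{\mu_*}$ is $1$-Lipschitz. We
choose $\mu_n>\mu_*$ in this set with $\mu_n\to\mu_*$ and
\begin{align}
\label{eq:generic}
\mu_n^2E_e\ne1\quad\text{for all edges }e .
\end{align}
Write $f_n=f_{\mu_n}$ and let $(x_n,y_n)$ minimize
\begin{align*}
F_n(x,y):=\dist(x,y)+f_n(x)-f_n(y)
\end{align*}
on $\Gamma\times\Gamma$. The minimum is negative. Hence
$d_n:=\dist(x_n,y_n)>0$, and
\begin{align*}
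a_n:=f_n(x_n)<b_n:=f_n(y_n),\qquad \kappa_n:=\frac{b_n-a_n}{d_n}>1 .
\end{align*}
Let $c$ be a minimizing geodesic from $x_n$ to $y_n$, with parallel unit normal
$\nu$.

Suppose first that $a_n>-\pi/2$. Then $|\mu_nu(x_n)|<1$, so $f_n$ is smooth on
each edge near $x_n$. For every tangent $\tau$ at $x_n$, minimality and Lemma
\ref{lem:variation} give $\partial_\tau f_n-\langle\tau,c'(0)\rangle\ge0$. The
weighted sum of these numbers is zero by \eqref{eq:balance} and
\eqref{eq:kirchhoff}. Consequently
\begin{align}
\label{eq:firstnet}
\partial_\tau f_n=\langle\tau,c'(0)\rangle,\qquad
\langle\tau,\nu\rangle^2=1-(\partial_\tau f_n)^2
\end{align}
for every $\tau$. With Lemma \ref{lem:arcsin} and \eqref{eq:generic} we conclude
that
\begin{align}
\label{eq:below}
\mu_n^2E_e<1\quad\text{for every edge $e$ containing }x_n,
\end{align}
and that $\langle\tau,\nu\rangle\neq0$ for every $\tau$. By \eqref{eq:balance}
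there is a tangent with $\langle\tau,\nu\rangle>0$, and we set
\begin{align*}
\xi_0:=\frac{\cos a_n}{\langle\tau,\nu\rangle}\,\tau .
\end{align*}
If $a_n=-\pi/2$ we set $\xi_0:=0$. In both cases
$\langle\xi_0,\nu\rangle=\cos a_n$, and $\exp\eps\xi_0\in\Gamma$ for small
$\eps\ge0$. Moreover, by \eqref{eq:firstnet} and Lemma \ref{lem:arcsin},
\begin{align*}
f_n(\exp\eps\xi_0)=a_n+\eps\langle\xi_0,c'(0)\rangle
-\frac{\eps^2}{2}\sin a_n\cos a_n+o(\eps^2).
\end{align*}
The same reasoning applies at $y_n$. It gives \eqref{eq:below} for the edges
containing $y_n$ if $b_n<\pi/2$. In all cases it gives a vector $\xi_1$ with
$\langle\xi_1,\nu\rangle=\cos b_n$ and
\begin{align*}
f_n(\exp\eps\xi_1)=b_n+\eps\langle\xi_1,c'(d_n)\rangle
-\frac{\eps^2}{2}\sin b_n\cos b_n+o(\eps^2).
\end{align*}

We insert these expansions into
$F_n(\exp\eps\xi_0,\exp\eps\xi_1)\ge F_n(x_n,y_n)$ and use Lemma
\ref{lem:variation} with $\phi(r)=\cos(a_n+\kappa_nr)$. The terms of first order
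cancel. By \eqref{eq:trig} those of second order yield
\begin{align*}
\int_{a_n}^{b_n}\Big(\kappa_n\sin^2\theta-\frac{K_0}{\kappa_n}\cos^2\theta\Big)
d\theta\ge\int_{a_n}^{b_n}(\sin^2\theta-\cos^2\theta)\,d\theta ,
\end{align*}
and therefore
\begin{align}
\label{eq:final}
\Big(\frac{K_0}{\kappa_n}-1\Big)\frac1{b_n-a_n}\int_{a_n}^{b_n}\cos^2\theta\,
d\theta\le\kappa_n-1 .
\end{align}

We pass to a subsequence with $x_n\to x$ and $y_n\to y$, and note that
$f_n\to f_*$ uniformly. There are three cases.

If $x\ne y$, then $\kappa_n\to1$, because $f_*$ is $1$-Lipschitz. Moreover
$b_n-a_n\to\dist(x,y)>0$. The left hand side of \eqref{eq:final} has a positive
limit, while the right hand side tends to zero.

If $x=y$ and $\mu_*|u(x)|<1$, then near $x$ the difference $f_n-f_*$ is a smooth
function of $u$ whose derivative tends to zero uniformly. Its Lipschitz constant
near $x$ tends to zero, and again $\kappa_n\to1$. In the limit \eqref{eq:final}
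reads $(K_0-1)\cos^2f_*(x)\le0$, which is false.

If $x=y$ and $\mu_*|u(x)|=1$, then $\mu_*=1$ and $|u(x)|=1$. For large $n$ both
$x_n$ and $y_n$ lie on edges containing $x$, and on these edges
$\mu_n^2E_e=\mu_n^2>1$ by \eqref{eq:top}. If $u(x)=1$, then $a_n>-\pi/2$ for
large $n$, and this contradicts \eqref{eq:below}. If $u(x)=-1$, then
$b_n<\pi/2$ for large $n$, and we get the same contradiction at $y_n$.

Hence $\lambda_1\ge1$. On the unit sphere in $\R^3$, let $u$ be a linear
function that does not vanish identically on $\Gamma$. It satisfies $u''=-u$ on
the edges, and \eqref{eq:kirchhoff} follows from \eqref{eq:balance}.
Integration by parts shows that $u$ has weighted mean zero and Rayleigh quotient
$1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AC}
B.~Andrews and J.~Clutterbuck.
Sharp modulus of continuity for parabolic equations on manifolds and lower
bounds for the first eigenvalue.
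\emph{Anal. PDE}, 6:1013--1024, 2013.

\bibitem{AX}
B.~Andrews and C.~Xiong.
Gradient estimates via two-point functions for elliptic equations on manifolds.
\emph{Adv. Math.}, 349:1151--1197, 2019.

\bibitem{CW}
H.~I. Choi and A.~N. Wang.
A first eigenvalue estimate for minimal hypersurfaces.
\emph{J. Differential Geom.}, 18:559--562, 1983.

\bibitem{Fra}
T.~Frankel.
Manifolds with positive curvature.
\emph{Pacific J. Math.}, 11:165--174, 1961.

\bibitem{Had}
J.~Hadamard.
Sur certaines propri\'et\'es des trajectoires en dynamique.
\emph{J. Math. Pures Appl. (5)}, 3:331--387, 1897.

\bibitem{SvH}
Y.~Shenfeld and R.~van Handel.
The extremals of Minkowski's quadratic inequality.
\emph{Duke Math. J.}, 171:957--1027, 2022.

\bibitem{Top}
V.~A. Toponogov.
Evaluation of the length of a closed geodesic on a convex surface.
\emph{Dokl. Akad. Nauk SSSR}, 124:282--284, 1959.

\bibitem{VM}
V.~A. Vaigant and O.~Yu. Matukevich.
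Estimation of the length of a simple geodesic on a convex surface.
\emph{Siberian Math. J.}, 42:833--845, 2001.

\bibitem{Yau}
S.-T. Yau.
Problem section.
In \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, pages
669--706. Princeton Univ. Press, 1982.

\bibitem{ZY}
J.~Q. Zhong and H.~C. Yang.
On the estimate of the first eigenvalue of a compact Riemannian manifold.
\emph{Sci. Sinica Ser. A}, 27:1265--1273, 1984.

\end{thebibliography}

\end{document}
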